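\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\GTNN}{Gr^{\mathrm{TNN}}(k,n)}
\newcommand{\DKP}{\mathcal D_{\mathrm{KP}}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\cross}{int}

\title[KP divisors and face weights]{Real regular KP divisors from the face weights of a plabic network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich proved that a plabic network representing a point of $\GTNN$ provides the corresponding KP-II soliton with real regular spectral data on a reducible $\mathtt M$--curve, and that these data do not depend on the orientation or on the gauge choices. We give a short proof of their theorem, for reduced and non-reduced graphs alike. The signs in the linear relations on the network are read off from the turning angles of the edges. A telescoping product then expresses each face weight through cross-ratios of the divisor points. This one identity locates the divisor in the ovals and proves its uniqueness and invariance.
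\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kadomtsev--Petviashvili II (KP) equation has two well-known families of real regular solutions. Multi-line solitons are regular when their data lie in the totally non-negative Grassmannian $\GTNN$ \cite{Mal,KW}. Krichever's finite-gap solutions \cite{Kr} are real and regular when the spectral curve is an $\mathtt M$--curve and the divisor has one point in each finite oval \cite{DN}.

Abenda and Grinevich connected the two families by constructing divisors of the second kind on reducible curves. They first treated the totally positive Grassmannian \cite{AG1}, then Le--networks \cite{AG3}, and finally general plabic networks \cite{AG5}. The proof in \cite{AG5} depends on the theory of geometric signatures \cite{AG4,AG6}. It needs the solution of Lam's relations \cite{Lam} by generalized flows, the behaviour of signatures under each kind of gauge change, and a parity theorem for faces. Abenda \cite{A} later found a simpler construction for reduced bipartite graphs, based on Speyer's version of Kasteleyn's theorem \cite{Sp}.

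\smallskip
\noindent\textbf{Main results.}
We prove the main theorem of \cite[Section 4.2]{AG5} in full generality (Theorem~\ref{thm:main}), without any of these tools. There are three steps.
\begin{enumerate}
\item We give each edge a sign determined by its turning angle. Hopf's theorem on turning tangents computes the total sign of every cycle, path and face (Lemma~\ref{lem:signs}).
\item The signed relations have determinant at least $1$, so the soliton wave function extends from the boundary to the whole network (Lemma~\ref{lem:system}).
\item The resulting divisor is the only solution of the \emph{face identities} \eqref{eq:face} (Proposition~\ref{prop:face}). Their right-hand sides are negative, which puts a divisor point in every finite oval. They involve only face weights, which gives invariance.
\end{enumerate}
All finite ovals are handled by the same computation. The infinite oval needs none, and the reality of the Sato divisor is a conclusion rather than an input. We quote only Hopf's theorem, the classical Darboux dressing, and the facts (P1)--(P3) below from Postnikov's parametrization \cite{Pos}.

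\smallskip
\noindent\textbf{Remarks on earlier work.}
The curve, the formulas for the divisor and the wave function, and the final step ``an odd number of points in each of $g$ ovals, and $g$ points in all'' are taken from \cite{AG3,AG5}. That Postnikov's winding signs can be made local is known \cite{GSV,Mach,AG4}, as is the uniqueness of such signs up to gauge \cite{Mach,AG4}. Lemma~\ref{lem:signs}(3) is a form of the face parity theorem of \cite{AG4}. Deriving signs from turning angles goes back to Kac and Ward \cite{KacW}, and the determinant in Lemma~\ref{lem:system} is Talaska's denominator \cite{Tal}. Face weights appear as multi-ratios in vector-relation configurations \cite[Proposition 2.6]{AGPR}. On the torus, Kenyon and Okounkov \cite{KO} match positive weights with divisors on the ovals of a different spectral curve. Our contribution is the direct computation in Lemma~\ref{lem:signs} and the reduction of the theorem to \eqref{eq:face}.

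The face identities also invert the construction (Corollary~\ref{cor:inverse}). We claim no priority for this by-product: the parametrization of positroid cells by divisors, including singular ones, is the subject of \cite{AG7}.

\smallskip
\noindent\textbf{Notations.}
We fix $0<k<n$ and real phases $\kappa_1<\dots<\kappa_n$. The times $\vec t=(t_1,t_2,\dots)$, with $t_1=x$, are real and only finitely many are non-zero. We write $\theta(\zeta,\vec t)=\sum_l\zeta^lt_l$ and $\theta_j(\vec t)=\theta(\kappa_j,\vec t)$. An edge $e=(U,V)$ goes from its tail $U$ to its head $V$.

\section{Signed relations on plabic networks}

\subsection{Networks and boundary measurements}

We draw networks in the upper half-plane, which is the mirror image of the usual picture in the disk.

\begin{definition}\textbf{Plabic networks.}
A \emph{plabic graph} $\G$ is a finite directed graph embedded in the closed upper half-plane, such that:
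\begin{enumerate}
\item it meets the real axis only at $n$ univalent boundary vertices $b_1<\dots<b_n$;
\item each internal vertex has degree $2$ or $3$, and is either white with exactly one incoming edge, or black with exactly one outgoing edge (the orientation is \emph{perfect});
\item each edge lies on a directed walk from a boundary source to a boundary sink.
\end{enumerate}
A \emph{network} $\N$ is a plabic graph with weights $w_e>0$ on its edges.
\end{definition}

Let $I=\{i_1<\dots<i_k\}$ index the sources. We call trivalent white vertices \emph{forks}; they are the only vertices with two outgoing edges. Let $g$ be the number of bounded, or \emph{finite}, faces. By Euler's formula, $g$ is the number of edges minus the number of internal vertices. Counting the edges by their tails shows that there are $g-k$ forks.

We always traverse the boundary of a finite face $\Omega$ counterclockwise. It consists of edges, passed along ($s_e=1$) or against ($s_e=-1$) their direction, and possibly of segments $[b_j,b_{j+1}]$, passed from left to right. Two consecutive edges form a \emph{corner}. The \emph{face weight} is
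\[
y_\Omega=\prod_{e\in\partial\Omega}w_e^{s_e}>0 .
\]

The boundary measurement matrix $A$ of $\N$ is the $k\times n$ matrix with the identity in the columns $I$ and
\begin{equation}\label{eq:A}
A^r_j=\sum_{\cP:\,b_{i_r}\to b_j}(-1)^{\sigma(i_r,j)+\Wind(\cP)}\prod_{e\in\cP}w_e,\qquad j\notin I .
\end{equation}
The sum is over directed walks, and $\sigma(i,j)$ is the number of sources strictly between $b_i$ and $b_j$. The winding index $\Wind(\cP)$ is $0$ on self-avoiding walks and changes by $\pm1$ when a simple cycle is erased. The series is understood as the rational function to which it sums.

A \emph{weight gauge} transformation multiplies the weight of each edge $(U,V)$ by $\lambda_U/\lambda_V$, where $\lambda>0$ and $\lambda=1$ on the boundary. A \emph{change of orientation} passes to another perfect orientation and inverts the weights of the reversed edges. Both preserve the face weights. We recall from \cite[Sections 4 and 10--12]{Pos}:
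\begin{itemize}
\item[(P1)] $[A]$ lies in $\GTNN$ and is unchanged by these two operations.
\item[(P2)] If $\G$ is reduced, two weightings with the same $[A]$ are gauge equivalent.
\item[(P3)] The weights of the finite faces identify the set of gauge classes with $\mathbb R_{>0}^g$.
\end{itemize}
Fact (P2) is used only in Lemma~\ref{lem:reduced}, and (P3) only in Corollary~\ref{cor:inverse}.

\subsection{Signs from turning angles}

Hopf's theorem \cite{Hopf} states that the tangent of a piecewise smooth simple closed curve, traversed counterclockwise, makes exactly one full turn, exterior angles included.

Redraw $\G$ with smooth edges whose tangents point straight down at both ends, except that an edge leaving a source starts straight up. This is possible because an internal vertex has degree at most $3$, so its incoming edges can arrive from above while its outgoing edges leave below. Directed walks now have no corners.

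Let $\alpha_e$ be the rotation of the tangent along $e$, measured in full turns. Put $h=0$ at internal vertices, and let $h(b_j)$ be the number of sources to the left of $b_j$, plus $\frac12$ if $b_j$ is itself a source. For $e=(U,V)$ define
\begin{equation}\label{eq:signs}
m_e=\alpha_e+h(U)-h(V),\qquad c_e=(-1)^{m_e}w_e .
\end{equation}
Here $m_e$ is an integer: $\alpha_e$ and $h(U)$ both lie in $\mathbb Z+\frac12$ if $U$ is a source, and otherwise all three terms are integers.

\begin{lemma}\label{lem:signs}\textbf{Signs of cycles, walks and faces.}
\begin{enumerate}
\item Along a simple directed cycle, $\sum m_e$ is odd.
\item Along a walk $\cP$ from a source $b_i$ to a sink $b_j$, $\sum m_e\equiv1+\sigma(i,j)+\Wind(\cP)\pmod 2$.
\item Around a finite face $\Omega$, $\sum s_em_e=1-\nu_\Omega$, where $\nu_\Omega$ is the number of corners of $\Omega$ formed by two outgoing edges.
\end{enumerate}
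\end{lemma}

\begin{proof}
(1) The terms $h$ cancel, and $\sum\alpha_e=\pm1$ by Hopf's theorem.

(2) By (1) we may erase cycles and assume that $\cP$ is self-avoiding. Closing it up along the real axis adds two right angles, so $\sum\alpha_e=-\frac12\sgn(j-i)$. Also $h(b_j)-h(b_i)=\sgn(j-i)\bigl(\sigma(i,j)+\frac12\bigr)$. Hence $\sum m_e=-\sgn(j-i)\bigl(\sigma(i,j)+1\bigr)$.

(3) Write $\nu=\nu_\Omega$, and let $\nu'$ be the number of corners formed by two incoming edges. Suppose that $\partial\Omega$ contains $n_0$ segments, and that $k_0$ of their $2n_0$ ends are sources. The edges of $\partial\Omega$ have as many tails as heads, so $2\nu+k_0=2\nu'+2n_0-k_0$, that is,
\[
\nu'+n_0-k_0=\nu .
\]
Apply Hopf's theorem to a curve following $\partial\Omega$ just inside $\Omega$. It makes half a turn at each of the $\nu+\nu'$ cusps, a quarter turn at each end of a segment, and no turn at the other corners. Thus $\sum s_e\alpha_e=1-\frac12(\nu+\nu'+n_0)$. The terms $h$ telescope to the sum of $h(b_{j+1})-h(b_j)$ over the segments, which is $\frac12k_0$. The total is $1-\frac12(\nu+\nu'+n_0-k_0)=1-\nu$.
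\end{proof}

\subsection{The system of relations}

For a function $v$ on the vertices, consider the relations
\begin{equation}\label{eq:system}
v_U=\sum_{e=(U,V)}c_e\,v_V\qquad\text{for every vertex $U$ that is not a sink.}
\end{equation}

\begin{lemma}\label{lem:system}\textbf{Solutions of the relations.}
A solution of \eqref{eq:system} is determined by its values at the sinks, which are arbitrary:
\[
v_V=\sum_{j\notin I}E_{V,j}\,v_{b_j},\qquad E_{V,j}\in\mathbb R .
\]
The boundary vectors $(v_{b_1},\dots,v_{b_n})$ of the solutions form the kernel of $A$.
\end{lemma}

\begin{proof}
Let $T_{UV}=\sum_{e=(U,V)}c_e$. Then \eqref{eq:system} says that $(1-T)v$ vanishes outside the sinks, and at the sinks $(1-T)v=v$. Expand $\det(1-T)$ over permutations. This gives a sum over families of disjoint simple directed cycles, in which a cycle $C$ contributes the factor $-\prod_{e\in C}c_e$. By Lemma~\ref{lem:signs}(1) each factor is positive, and the empty family contributes $1$. So $\det(1-T)\ge1$.

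The entry $E_{V,j}=\bigl((1-T)^{-1}\bigr)_{Vb_j}$ is a rational function of the weights, with Taylor series $\sum_{\cP:V\to b_j}\prod_{e\in\cP}c_e$. By Lemma~\ref{lem:signs}(2) and \eqref{eq:A}, $E_{b_{i_r},j}=-A^r_j$. Hence the values at the sources are given by $\sum_{j=1}^nA^r_jv_{b_j}=0$, $r=1,\dots,k$.
\end{proof}

We call $\N$ \emph{generic} if all the vectors $E_V=(E_{V,j})_{j\notin I}$ are non-zero. Lemma~\ref{lem:rays} will show that this is the hypothesis of \cite{AG5} that no edge vector vanishes.

\begin{lemma}\label{lem:reduced}\textbf{Reduced networks are generic.}
If $\G$ is reduced, every network on $\G$ is generic.
\end{lemma}

\begin{proof}
Suppose that $E_V=0$. The vector at a source is a non-zero multiple of the vector at its neighbour, so we may assume that $V$ is the head of an edge $e$. Every solution of \eqref{eq:system} vanishes at $V$, so it remains a solution when $w_e$ is doubled. By Lemma~\ref{lem:system}, doubling $w_e$ preserves $\ker A$, and hence $[A]$. But it changes the weight of a source-to-sink walk through $e$, so it is not a gauge transformation. This contradicts (P2).
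\end{proof}

\section{KP solitons and their wave function on the network}

Let $\N$ represent $[A]\in\GTNN$, and put $f^{(r)}=\sum_jA^r_je^{\theta_j}$. By the Cauchy--Binet formula, the Wronskian of these functions in $x$ is
\[
\tau(\vec t)=\sum_{|J|=k}\Delta_J(A)\prod_{i<j\in J}(\kappa_j-\kappa_i)\prod_{j\in J}e^{\theta_j(\vec t)}>0,
\]
where the $\Delta_J(A)\ge0$ are the maximal minors. The soliton is $u=2\partial_x^2\log\tau$. Consider the following conditions on a polynomial $p$ of degree at most $k$:
\begin{equation}\label{eq:p}
\sum_{j=1}^nA^r_j\,p(\kappa_j)\,e^{\theta_j(\vec t)}=0,\qquad r=1,\dots,k .
\end{equation}
As a system for the $k$ lower coefficients, they have determinant $\tau\neq0$. So their solutions are the multiples of one monic polynomial $p(\zeta,\vec t)$ of degree $k$, whose coefficients are real and analytic in $\vec t$. Its roots form the \emph{Sato divisor} at time $\vec t$.

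The Darboux operator $\mathfrak D=p(\partial_x,\vec t)$, with coefficients written on the left, annihilates the $f^{(r)}$. It is classical \cite{Mat,Dic} that the \emph{Sato wave function}
\[
\psi(\zeta,\vec t)=\mathfrak D\,e^{\theta(\zeta,\vec t)}=p(\zeta,\vec t)\,e^{\theta(\zeta,\vec t)}
\]
satisfies, for every $\zeta$, the linear equations of the KP hierarchy
\begin{equation}\label{eq:lax}
\partial_{t_l}\psi=B_l\psi,\qquad B_l=(\mathfrak D\,\partial_x^l\,\mathfrak D^{-1})_+,\qquad l\ge2 .
\end{equation}

By \eqref{eq:p}, the vector $(\psi(\kappa_j,\vec t))_j$ lies in $\ker A$. Lemma~\ref{lem:system} therefore justifies the next definition.

\begin{definition}\textbf{The wave function on the network.}
Let $\Psi_V(\vec t)$ be the solution of \eqref{eq:system} with $\Psi_{b_j}(\vec t)=\psi(\kappa_j,\vec t)$ for all $j$. We call $\vec t_0$ a \emph{reference time} if $\Psi_V(\vec t_0)\ne0$ at every vertex $V$.
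\end{definition}

\begin{lemma}\label{lem:time}\textbf{Existence of reference times.}
A reference time exists if and only if $\N$ is generic. In that case $(x_0,0,0,\dots)$ is a reference time for all $x_0$ outside a discrete set.
\end{lemma}

\begin{proof}
We have $\Psi_V=\mathfrak D\sum_{j\notin I}E_{V,j}e^{\theta_j}$, which vanishes identically if $E_V=0$. On the line $\vec t=(x,0,0,\dots)$, the operator $\mathfrak D$ has order $k$, so its kernel is spanned by the $f^{(r)}$. Every non-zero combination of the $f^{(r)}$ contains some $e^{\kappa_ix}$ with $i\in I$. Hence, if $E_V\ne0$, then $\Psi_V$ is a non-zero analytic function of $x$ on this line.
\end{proof}

\section{The spectral data: definitions and main theorem}

\begin{definition}\textbf{The curve $\Gamma$ and its ovals} \cite{AG5}.
Let $\Gamma_0$ be a copy of $\mathbb{CP}^1$ with coordinate $\zeta$ and with $P_0=\infty$. Mark on it the point $\kappa_j$ for the edge at $b_j$. For each internal vertex $V$, take a copy $\Gamma_V$ of $\mathbb{CP}^1$ with one real marked point for each edge at $V$. The curve $\Gamma$ is obtained by gluing the two marked points of each edge into a double point.

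The marked points cut the real circles into arcs. The arcs of $\Gamma_V$ correspond to the corners at $V$, and those of $\Gamma_0$ to the pieces of the real axis. The arcs belonging to a face $\Omega$ form the \emph{oval} $\Omega$. There are $g$ finite ovals, and one infinite oval, which contains $P_0$.
\end{definition}

The curve has arithmetic genus $g$ and does not depend on the orientation of $\G$. It is a rational degeneration of an $\mathtt M$--curve \cite{AG5}, but we shall not use this. At a fork $V$ with outgoing edges $e_1=(V,V_1)$, $e_2=(V,V_2)$ and incoming edge $e_3$, we use the coordinate $\zeta$ on $\Gamma_V$ that equals $0,1,\infty$ at $e_1,e_2,e_3$.

\begin{definition}\textbf{Real regular divisors.}
An effective divisor $\D$ is \emph{admissible} if it consists of $k$ points of $\Gamma_0\setminus\{P_0\}$ and one point of $\Gamma_V$ for each fork $V$, none of them a double point. Its degree is then $g$. It is \emph{real and regular} if, moreover, it has exactly one point in each finite oval and none in the infinite oval.
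\end{definition}

\begin{definition}\label{def:wave}\textbf{KP wave functions.}
A \emph{real regular KP wave function} for $\D$ and $\vec t_0$ is a function $\hat\psi(P,\vec t)$, $P\in\Gamma\setminus\{P_0\}$, such that:
\begin{enumerate}
\item $\hat\psi(P,\vec t_0)=1$, and $\hat\psi=\psi(\zeta,\vec t)/\psi(\zeta,\vec t_0)$ on $\Gamma_0$;
\item for each $\vec t$ it is meromorphic in $P$, with $(\hat\psi)+\D\ge0$, and it takes equal values at glued points;
\item for each $P\notin\D$ it is smooth at all times, satisfies \eqref{eq:lax}, and is real if $P$ is real.
\end{enumerate}
\end{definition}

Let $a$ be an arc of a finite oval $\Omega$, lying on $\Gamma_0$ or on a fork component, and directed like $\partial\Omega$. Let $R_a$ be the M\"obius function on that component with its pole at the start of $a$ and its zero at the end of $a$. We normalize it to equal $1$ at $P_0$ in the first case, and at the third marked point in the second. Then $R_a$ is real on the real circle, and \emph{it is negative exactly inside $a$}. For an admissible $\D$ put
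\[
Y_\Omega(\D)=\prod_{a\subset\Omega}\ \prod_{P}R_a(P),
\]
where $a$ runs over these arcs and $P$ over the points of $\D$ on the component containing $a$. One may regard $(Y_\Omega)$ as a multiplicative Abel map of $\Gamma$.

\begin{theorem}\label{thm:main}\textbf{The real regular KP divisor and wave function.}
Let $\N$ be a network of graph $\G$ representing $[A]\in\GTNN$. If $\G$ is not reduced, assume that $\N$ is generic. Then reference times exist, and for each reference time $\vec t_0$ the following hold.
\begin{enumerate}
\item There is a unique admissible divisor $\DKP$ such that, for every finite face $\Omega$,
\begin{equation}\label{eq:face}
Y_\Omega(\DKP)=-\,y_\Omega\prod_{[b_j,b_{j+1}]\subset\partial\Omega}e^{\theta_j(\vec t_0)-\theta_{j+1}(\vec t_0)} .
\end{equation}
It has degree $g$, is real, regular and non-special, and its restriction to $\Gamma_0$ is the Sato divisor at time $\vec t_0$.
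\item There is a unique real regular KP wave function $\hat\psi$ for $\DKP$ and $\vec t_0$. Its value at the double point of an edge $(U,V)$ is $\Psi_V(\vec t)/\Psi_V(\vec t_0)$.
\item The reference times, $\DKP$ and $\hat\psi$ do not depend on the weight gauge or on the orientation. Moreover, $\DKP$ and $\hat\psi$ are the data defined in \cite{AG5}, for every position of the vertices and every gauge ray direction; so they are independent of these choices too.
\end{enumerate}
\end{theorem}

Reference times exist by Lemmas~\ref{lem:reduced} and~\ref{lem:time}. The rest is proved in the next section.

\section{Construction and characterization of the divisor}

It is convenient to record the fork points of an admissible divisor on the edges. If $\gamma_V$ is the coordinate of its point on the fork component $\Gamma_V$, put
\[
q_{e_1}=\gamma_V,\qquad q_{e_2}=1-\gamma_V .
\]
Put $q_e=1$ on all edges whose tail is not a fork. The numbers $q_e$ are non-zero, and they sum to $1$ over the edges leaving any vertex other than a sink.

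\subsection{Part I. The divisor and the wave function}

Let $\vec t_0$ be a reference time. Define $\DKP$ as the Sato divisor at time $\vec t_0$, together with the real points $\gamma_V=c_{e_1}\Psi_{V_1}(\vec t_0)/\Psi_V(\vec t_0)$ on the fork components. By \eqref{eq:system},
\begin{equation}\label{eq:q}
q_e=c_e\,\frac{\Psi_V(\vec t_0)}{\Psi_U(\vec t_0)}\qquad\text{for every edge }e=(U,V).
\end{equation}
In particular $\gamma_V\ne0,1,\infty$. Also $p(\kappa_j,\vec t_0)\ne0$, because $\Psi_{b_j}(\vec t_0)\neq0$. So $\DKP$ is admissible.

Put $\hat\Psi_V=\Psi_V(\vec t)/\Psi_V(\vec t_0)$. By \eqref{eq:q}, the relations \eqref{eq:system} become $\hat\Psi_U=\sum_{e=(U,V)}q_e\hat\Psi_V$. Define $\hat\psi$ on $\Gamma_0$ as in Definition~\ref{def:wave}(1), and on $\Gamma_V$ by
\[
\hat\psi=\frac{\hat\Psi_V\,\zeta-\gamma_V\hat\Psi_{V_1}}{\zeta-\gamma_V}\quad\text{if $V$ is a fork},\qquad\quad\hat\psi=\hat\Psi_V\quad\text{otherwise}.
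\]
At a fork, the values at $\zeta=0,1,\infty$ are $\hat\Psi_{V_1},\hat\Psi_{V_2},\hat\Psi_V$. Thus $\hat\psi$ equals $\hat\Psi_V$ at both marked points of every edge $(U,V)$, and conditions (1) and (2) of Definition~\ref{def:wave} hold. For fixed $P\notin\DKP$, the function $\hat\psi(P,\vec t)$ is a linear combination of functions $\psi(\zeta,\vec t)$. Its coefficients do not depend on $\vec t$ and are real for real $P$. This gives condition (3).

\subsection{Part II. The face identities}

\begin{proposition}\label{prop:face}\textbf{The face weights characterize the divisor.}
Let $\N$ be any network and $\vec t_0$ any time. An admissible divisor $\D$ satisfies the identities \eqref{eq:face} if and only if $\vec t_0$ is a reference time and $\D$ is the divisor of Part~I.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be the points of $\D$ on $\Gamma_0$, and put $\beta_j=e^{\theta_j(\vec t_0)}\prod_r(\kappa_j-\gamma_r)\neq0$. Add to $\G$ the $n-1$ segments $[b_j,b_{j+1}]$, directed to the right. The result is a connected plane graph whose bounded faces are the finite faces of $\G$. Label each edge $e$ by $q_e/c_e$ and each segment by $\beta_{j+1}/\beta_j$. We compute the product of the labels around a finite face $\Omega$, with exponents $s_e$ on the edges.

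Assign each factor $q_e^{s_e}$ to the corner at the tail of $e$. Only corners at forks receive factors different from $1$:
\[
\begin{array}{c|ccc}
\text{corner }a& e_3\to e_1& e_3\to e_2& e_2\to e_1\\ \hline
\text{factor}&\gamma_V&1-\gamma_V&\gamma_V/(1-\gamma_V)\\
R_a(\zeta)&\zeta&1-\zeta&\zeta/(\zeta-1)
\end{array}
\]
Reversing a corner inverts both entries. So the factor is $R_a(\gamma_V)$, with an extra minus sign at each of the $\nu_\Omega$ corners formed by two outgoing edges. For a segment, the arc is $a=[\kappa_j,\kappa_{j+1}]$ and $R_a(\zeta)=(\zeta-\kappa_{j+1})/(\zeta-\kappa_j)$, so
\[
\beta_{j+1}/\beta_j=e^{\theta_{j+1}(\vec t_0)-\theta_j(\vec t_0)}\prod_rR_a(\gamma_r).
\]
Finally, $\prod c_e^{s_e}=-(-1)^{\nu_\Omega}y_\Omega$ by Lemma~\ref{lem:signs}(3). The two signs $(-1)^{\nu_\Omega}$ cancel, and the product of the labels is the left-hand side of \eqref{eq:face} divided by its right-hand side.

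The bounded faces generate all cycles of a plane graph. Hence the identities \eqref{eq:face} hold if and only if each label is the ratio $v_{\mathrm{head}}/v_{\mathrm{tail}}$ for some nowhere vanishing function $v$ on the vertices. After rescaling $v$, this means
\begin{equation}\label{eq:v}
v_{b_j}=\beta_j\ \text{ for all }j,\qquad q_e=c_e\,v_V/v_U\ \text{ for all }e=(U,V).
\end{equation}

For the divisor of Part~I, the function $v=\Psi(\vec t_0)$ satisfies \eqref{eq:v} by \eqref{eq:q}. Conversely, suppose that \eqref{eq:v} holds. Summing over the edges leaving $U$ shows that $v$ solves \eqref{eq:system}. By Lemma~\ref{lem:system}, $(\beta_j)\in\ker A$. So the monic polynomial $\prod_r(\zeta-\gamma_r)$ satisfies \eqref{eq:p} at time $\vec t_0$, and it equals $p(\zeta,\vec t_0)$. Then $v$ and $\Psi(\vec t_0)$ have the same boundary values, so they coincide. Thus $\vec t_0$ is a reference time, and comparing \eqref{eq:v} with \eqref{eq:q} gives $\D=\DKP$.
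\end{proof}

\subsection{Part III. One divisor point in each finite oval}

The polynomial $p(\zeta,\vec t_0)$ and the numbers $\gamma_V$ are real, so the non-real points of $\DKP$ come in conjugate pairs. Such a pair contributes a positive factor to $Y_\Omega(\DKP)$. A real point contributes a negative factor exactly when it lies in the oval $\Omega$. The right-hand side of \eqref{eq:face} is negative, so each finite oval contains an odd number of points of $\DKP$, counted with multiplicity.

There are $g$ finite ovals, they meet only at double points, and $\DKP$ has degree $g$. Therefore each finite oval contains exactly one point of $\DKP$, and there are no other points.

\subsection{Part IV. Uniqueness of the wave function}

Let $\varphi$ be meromorphic on $\Gamma\setminus\{P_0\}$, with $(\varphi)+\DKP\ge0$ and with equal values at glued points. If $V$ is not a fork, $\varphi$ is constant on $\Gamma_V$. If $V$ is a fork, $\varphi$ is a linear polynomial divided by $\zeta-\gamma_V$ on $\Gamma_V$. It is then determined by its values at the marked points, and
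\[
\varphi(\infty)=\gamma_V\,\varphi(0)+(1-\gamma_V)\,\varphi(1).
\]
For an internal vertex $V$, let $\varphi_V$ be the value of $\varphi$ at the edges entering $V$, and put $\varphi_{b_j}=\varphi(\kappa_j)$. Then $\varphi_U=\sum_{e=(U,V)}q_e\varphi_V$. By \eqref{eq:q}, the function $v_V=\varphi_V\Psi_V(\vec t_0)$ solves \eqref{eq:system}. By Lemma~\ref{lem:system}, $\varphi$ is determined by its restriction to $\Gamma_0$. This proves that $\hat\psi$ is unique.

Suppose that $\varphi$ is also regular at $P_0$. Then $\varphi=\tilde p(\zeta)/p(\zeta,\vec t_0)$ on $\Gamma_0$, with $\deg\tilde p\le k$, and $v_{b_j}=\tilde p(\kappa_j)e^{\theta_j(\vec t_0)}$. By Lemma~\ref{lem:system}, $\tilde p$ satisfies \eqref{eq:p} at time $\vec t_0$. So $\varphi$ is constant on $\Gamma_0$, and hence on $\Gamma$. Thus $\DKP$ is non-special. Items (1) and (2) of Theorem~\ref{thm:main} are proved.

\subsection{Part V. Invariance}

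The identities \eqref{eq:face} involve only the undirected plane graph and its face weights. By Proposition~\ref{prop:face}, the reference times and $\DKP$ are therefore independent of the weight gauge, of the orientation, and of the drawing used in \eqref{eq:signs}. By Lemma~\ref{lem:time}, so is genericity. By (P1) and Part~IV, so is $\hat\psi$.

Our construction uses no gauge rays. It remains only to match it with the conventions of \cite{AG5}, which we now recall. There the edges are straight, and a ray in a fixed generic direction $\mathfrak l$ is drawn from each source into the half-plane. Modulo $2$, the number $\cross(e)$ counts the crossings of $e$ with these rays. For consecutive edges, $\wind(e,e')=\pm1$ if the tangent passes through $\mathfrak l$ while turning from $e$ to $e'$, and $\wind(e,e')=0$ otherwise. The \emph{geometric signature} of $e=(U,V)$ is, modulo $2$,
\[
\epsilon_e=\cross(e)+[U\text{ source}]+[U\text{ white}]\bigl(1+\wind(e_{\rm in},e)\bigr)+[V\text{ black}]\wind(e,e_{\rm out}).
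\]
Here $[\,\cdot\,]$ is an indicator, $e_{\rm in}$ enters $U$, and $e_{\rm out}$ leaves $V$. Lam's relations for half-edge variables $z$ require that $z_{U,e}=(-1)^{\epsilon_e}w_ez_{V,e}$, that the variables at a black vertex be equal, and that those at a white vertex sum to zero. Write $v_V$ for the variable at an edge entering $V$, or at the only edge of $V$ if $V$ is a source. Then Lam's relations become \eqref{eq:system}, with $m_e$ replaced by $m'_e=\epsilon_e+[U\text{ white}]$.

\begin{lemma}\label{lem:rays}\textbf{Gauge rays give equivalent signs.}
For every position of the vertices and every $\mathfrak l$, there is a function $\eta$ from the vertices to $\mathbb Z/2$, vanishing on the boundary, such that $m'_e\equiv m_e+\eta(U)+\eta(V)$ for all $e=(U,V)$.
\end{lemma}

\begin{proof}
Along a simple cycle, $\sum m'_e\equiv\sum\cross+\sum\wind$. This is odd, because the cycle crosses each ray an even number of times and $\sum\wind=\pm1$ by Hopf's theorem.

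Along a self-avoiding walk from a source $b_i$ to a sink $b_j$, we have $\sum m'_e\equiv1+\sum\cross+\sum\wind$. The rays from sources other than $b_i$ contribute $\sigma(i,j)$ to $\sum\cross$. Assume $j>i$; the other case is its mirror image. By Hopf's theorem, the argument of the tangent goes from a value in $(0,\pi)$ to a value in $(-\pi,0)$. So $\sum\wind$ is odd exactly when the walk starts to the left of the ray from $b_i$. This is also exactly when it crosses that ray an odd number of times. Hence $\sum m'_e\equiv1+\sigma(i,j)$.

By Lemma~\ref{lem:signs}, $\sum(m'_e-m_e)$ is therefore even along every source-to-sink walk. Define $\eta(V)$ as this sum along a walk from $V$ to a sink. Prefixing a fixed walk from a source to $V$ shows that $\eta(V)$ does not depend on the choice. The required properties follow at once.
\end{proof}

Thus $v_V\mapsto(-1)^{\eta(V)}v_V$ identifies the two systems and fixes boundary values. The half-edge vectors of \cite{AG5} are consequently non-zero multiples of our vectors $E_V$, so the two genericity assumptions agree. The substitution does not change the ratios $\hat\Psi_V$ and $\gamma_V$, which are the quantities that define the wave function and the divisor in \cite{AG5}. This completes the proof of Theorem~\ref{thm:main}.\qed

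\section{Recovering the network from the divisor}

\begin{corollary}\label{cor:inverse}\textbf{The inverse map.}
Fix $\G$ and a time $\vec t_0$. The map $\N\mapsto\DKP$ is a bijection from the gauge classes of networks having $\vec t_0$ as a reference time onto the real regular admissible divisors. Its inverse is given by \eqref{eq:face}.
\end{corollary}

\begin{proof}
If $\D$ is real and regular, every $Y_\Omega(\D)$ is negative. So \eqref{eq:face} prescribes positive face weights, and by (P3) exactly one gauge class has these weights. Now apply Proposition~\ref{prop:face}.
\end{proof}

\begin{example}\textbf{The case $Gr^{\mathrm{TP}}(1,3)$.}
Take a single fork $V$, fed by $b_1$ through an edge of weight $1$. Let $e_1$ go to $b_3$ with weight $w_3$, and $e_2$ to $b_2$ with weight $w_2$. The face weights are $1/w_2$ and $w_2/w_3$. If $\gamma_1$ is the Sato point at $\vec t_0=0$, the identities \eqref{eq:face} read
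\[
\frac{\gamma_1-\kappa_2}{\gamma_1-\kappa_1}\cdot\frac1{1-\gamma_V}=-\frac1{w_2},\qquad
\frac{\gamma_1-\kappa_3}{\gamma_1-\kappa_2}\cdot\frac{\gamma_V-1}{\gamma_V}=-\frac{w_2}{w_3}.
\]
Solving for $w_2$ and $w_3$ gives the inversion formulas found for this example in \cite{AG5}.
\end{example}

\end{document}
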